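\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\Av{{\rm Av}}

\title{Peierls instability with quantized phonons:\\ long range order in the Holstein and SSH chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We study the half-filled Holstein chain and the Su-Schrieffer-Heeger chain with optical phonons, the lattice being fully quantized. For every value of the static coupling, we prove that the ground state has long range order of period two as soon as the phonon frequency is small enough. For the Holstein chain, with or without spin, the condition is explicit, and it also holds at any fixed frequency when the coupling is strong. We start from the Hamiltonian mechanics in which the phonons are classical and the electrons remain quantum. Its two lowest fixed points provide coherent trial states and satisfy a global stability inequality. Reflection positivity then turns this inequality into a contour estimate in space and imaginary time.
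\end{abstract}

\tableofcontents

\parindent=0pt
\parskip 8pt

\section{The model.}\label{s1}

This work deals with electrons hopping on a half-filled chain whose vibrations are quantized. Peierls \cite{PE} predicted that such a chain distorts with period two, however weak the coupling. His argument treats the ions as classical. Whether the distortion resists their zero point motion is a question going back at least to Fradkin and Hirsch \cite{F-H,H-F}. We prove that it does, for slow enough ions, in the two models (\ref{hol}) and (\ref{ssh}) below (see Holstein \cite{HO} and Su-Schrieffer-Heeger \cite{SSH}).

The sites are the points $x$ of $\Z/L\Z$, where $L$ is a multiple of $12$. The Hilbert space is ${\cal H}_{ph}\otimes{\cal H}_{el}$. The first factor is the symmetric Fock space over $\C^L$, with annihilation operators $a_x$.

There are $f$ species of electrons, $f=1$ (no spin) or $f=2$ (spin $1/2$), with annihilation operators $c_{x,\alpha}$. The space ${\cal H}_{el}$ is the sector with $L/2$ electrons of each species. We use the boundary condition $c_{L,\alpha}=-c_{0,\alpha}$, for which the free Fermi sea is not degenerate. Set
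\be B_x=\sum_{\alpha}\big(c_{x,\alpha}^*c_{x+1,\alpha}+c_{x+1,\alpha}^*c_{x,\alpha}\big),\qquad
q_x=\sum_\alpha\Big(c_{x,\alpha}^*c_{x,\alpha}-\frac12\Big).\ee

Let $\omega>0$ be the phonon frequency and $g>0$ the coupling constant. The displacements and the static coupling are
\be \phi_x=g(a_x+a_x^*),\qquad \lambda=\frac{2g^2}{\omega}.\ee
The Hamiltonian is
\be\label{ham} H=\omega\sum_x a_x^*a_x+H_{el}(\phi),\ee
where, for the Holstein chain,
\be\label{hol} H_{el}(\phi)=-\sum_xB_x+\sum_x\phi_xq_x,\qquad f\in\{1,2\},\ee
and, for the SSH chain with one oscillator on each bond $(x,x+1)$,
\be\label{ssh} H_{el}(\phi)=-\sum_x(1+\phi_x)B_x,\qquad f=2.\ee
The operator $H$ is selfadjoint on the domain of the number operator, and its resolvent is compact. We denote by $E_0$ its lowest eigenvalue and by $\langle\,\cdot\,\rangle$ the normalized trace over the corresponding eigenspace. Classical ions correspond to the limit $\omega\to0$ with $\lambda$ fixed.

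Write $\Av(F)=(2\pi)^{-1}\int_0^{2\pi}F(k)\,dk$. For the Holstein chain, the classical distortion is the unique $\delta>0$ satisfying
\be\label{gap} \frac{f\lambda}{2}\,\Av\big((4\cos^2k+\delta^2)^{-1/2}\big)=1.\ee
One has $\delta\sim8e^{-2\pi/(f\lambda)}$ as $\lambda\to0$, and $\delta\sim f\lambda/2$ as $\lambda\to\infty$.

\begin{theo}\label{t1} Let $H$ be the Holstein Hamiltonian, with $f=1$ or $f=2$. For each $\varepsilon\in(0,1)$ there is $c>0$, depending only on $\varepsilon$, with the following property. If
\be\label{cond} \omega\leq c\,\frac{\delta^4}{(1+\delta)^3\log(\delta+\delta^{-1})},\ee
then, for all large enough $L$ and all sites $x,y$,
\be\label{lro} \big|(-1)^{x-y}\langle\phi_x\phi_y\rangle-\delta^2\big|\leq\varepsilon\delta^2,\ee
and the electrons form a charge density wave,
\be\label{cdw} \Big\langle\Big(\frac1L\sum_x(-1)^xq_x\Big)^2\Big\rangle\geq(1-\varepsilon)\frac{\delta^2}{\lambda^2}.\ee
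\end{theo}

Condition (\ref{cond}) holds for any given $\lambda>0$ if $\omega$ is small. It also holds for any given $\omega>0$ if $g$ is large.

For the SSH chain, set $e_\eta(k)=(\cos^2k+\eta^2\sin^2k)^{1/2}$. Define $\eta\in(0,1)$, the mean hopping $\gamma$ and the distortion $\delta$ by
\be\label{gap2} 2\lambda\,\Av\Big(\frac{-\cos2k}{e_\eta}\Big)=1,\qquad
\gamma=2\lambda\,\Av\Big(\frac{\sin^2k}{e_\eta}\Big),\qquad\delta=\eta\gamma.\ee
The first average decreases strictly from $+\infty$ to $0$ as $\eta$ runs over $(0,1)$, as is seen by pairing $k$ with $\pi/2-k$. Thus (\ref{gap2}) has exactly one solution for each $\lambda>0$.

\begin{theo}\label{t2} Let $H$ be the SSH Hamiltonian. For all $\lambda>0$ and $\varepsilon>0$, there is $\omega_0>0$ with the following property. If $\omega\leq\omega_0$, then, for all large enough $L$ and all $x,y$,
\be \big|(-1)^{x-y}\langle(1+\phi_x-\gamma)(1+\phi_y-\gamma)\rangle-\delta^2\big|\leq\varepsilon\delta^2.\ee
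\end{theo}

Both results are proved in Section \ref{s4}, as consequences of an estimate on the signs of the displacements which is the subject of Section \ref{s3}.

For classical ions, the instability was proved by Kennedy-Lieb \cite{K-L2} and Lieb-Nachtergaele \cite{L-N} for bond distortions, and by Lebowitz-Macris \cite{L-M} for the Holstein model. With quantized phonons, Freericks-Lieb \cite{FR-L} proved uniqueness of the ground state in finite volume. Order is known in dimension at least two for some related models. Macris-Piguet \cite{M-P1} obtain it at strong coupling after modifying the phonon dispersion (see also \cite{M-P2} for heavy quantum fields), and Miyao \cite{MI} obtains it after adding a strong repulsion between neighboring sites.

On the chain, the available rigorous result goes in the opposite direction. Benfatto-Gallavotti-Lebowitz \cite{B-G-L} show that the spinless Holstein chain is disordered if $\omega$ is fixed and $g$ is small. Theorem \ref{t1} supplies the other side of the transition, at every frequency. We know of no earlier proof of order in either chain with $\omega>0$.

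For large $\lambda$, condition (\ref{cond}) reads $g^2/\omega^2\geq C\log\lambda$. This is the order of the threshold suggested, for $f=1$, by the strong coupling expansion of \cite{H-F}. For small $\lambda$ the expected threshold is $\omega\approx\delta$, so the power $4$ should not be optimal. We do not treat acoustic phonons, and we do not prove a spectral gap.

Our trial states follow a construction used by Amour-Nourrigat \cite{A-N} for spins coupled to photons. Only the bosons are made classical. The full quantum state of the matter stays in the phase space, and its energy stays in the Hamiltonian function. A fixed point of the resulting system then gives an approximate eigenstate, the product of a coherent state and of a state of the matter. For suitably placed spins, the energies of these fixed points are those of an Ising model.

In Section \ref{s2} this construction is carried out for (\ref{ham}). There are two lowest fixed points, and every other configuration pays a sum of local penalties, as in an Ising model. The proof refines the concavity argument of \cite{K-L1,K-L2,L-M}. The coherent states give $E_0$ with an error at most $\omega/2$ per site. In Section \ref{s3} we show that this accuracy is sufficient. There we use the chessboard estimate of \cite{F-L,FILS}, and contours in space-time in the manner of Glimm-Jaffe-Spencer \cite{G-J-S}.

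\section{Electrons and phonons Hamiltonian mechanics.}\label{s2}

For $z\in\C^L$, let $\Psi_z$ be the normalized coherent state, $a_x\Psi_z=z_x\Psi_z$. For a unit vector $\xi\in{\cal H}_{el}$, the energy of $\Psi_z\otimes\xi$ is
\be {\cal E}(z,\xi)=\omega|z|^2+\big(H_{el}(2g\,{\rm Re}\,z)\xi,\xi\big).\ee
This is a Hamiltonian function on the product of $\C^L$ with the projective space of ${\cal H}_{el}$. It is the analog of the function (2.5) in \cite{A-N}. Its minimum points are fixed points of the Hamiltonian system.

Let $S$ be the antiperiodic shift in $\C^L$, $(S\psi)(x)=\psi(x+1)$. Its eigenvalues are the $e^{ik}$ with $k\in(2\Z+1)\pi/L$. The operator $T=-S-S^*$ is invertible, since $4$ divides $L$. We identify $\phi\in\R^L$ with a diagonal matrix and set
$$ h(\phi)=T+\phi\quad\hbox{(Holstein)},\qquad h(\phi)=-(1+\phi)S-S^*(1+\phi)\quad\hbox{(SSH)}.$$
Filling the negative levels of $h(\phi)$ gives
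\be\label{hel} H_{el}(\phi)\geq-\frac f2\Tr|h(\phi)|.\ee
The right hand side is an eigenvalue if $h(\phi)$ has exactly $L/2$ negative eigenvalues. Therefore ${\cal E}(z,\xi)\geq V(2g\,{\rm Re}\,z)$, where
\be V(\phi)=\frac{|\phi|^2}{2\lambda}-\frac f2\Tr|h(\phi)|.\ee

In Sections \ref{s2} and \ref{s3}, $\Av$ stands for the mean over the $L$ allowed values of $k$. For large $L$, equations (\ref{gap}) and (\ref{gap2}) then have solutions which converge to those of Section \ref{s1}, by strict monotonicity. We keep the letters $\delta$ and $\gamma$ for them. Define the staggered variables
\be s_x=(-1)^x\phi_x\quad\hbox{(Holstein)},\qquad s_x=(-1)^x(1+\phi_x-\gamma)\quad\hbox{(SSH)}.\ee
Let $\phi^\pm$ be the configurations $s_x\equiv\pm\delta$, and set $V_0=V(\phi^\pm)$. The matrix $h(\phi^\pm)$ is invertible and its spectrum is symmetric. Let $\xi^\pm$ be its Fermi sea and $z^\pm=\phi^\pm/2g$. Then ${\cal E}(z^\pm,\xi^\pm)=V_0$, and the trial states $\Psi_{z^\pm}\otimes\xi^\pm$ give
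\be\label{upper} E_0\leq V_0.\ee
The two Propositions below show that $(z^\pm,\xi^\pm)$ are the lowest fixed points, and that they are stable. Both rely on the next Lemma.

\begin{lemm}\label{lconc} Let $A_0>0$ and $A\geq0$ be Hermitian matrices, and set $Y=A-A_0$. Let $D_0\geq A_0$ and $D\geq A$ be diagonal matrices. Set $\mu_x(v)=((1-v)D_{0,x}+vD_x)^{1/2}$. Then
\be\label{conc} \Tr A^{1/2}\leq\Tr A_0^{1/2}+\frac12\Tr(A_0^{-1/2}Y)
-\int_0^1(1-v)\sum_{x,y}\frac{|Y_{xy}|^2}{2\mu_x\mu_y(\mu_x+\mu_y)}\,dv.\ee
\end{lemm}

{\it Proof.} One has $\sqrt a=\pi^{-1}\int_0^\infty\log(1+a/\nu^2)\,d\nu$. With $G=(\nu^2+A_0+vY)^{-1}$ and $v<1$, this gives
$$ -\frac{d^2}{dv^2}\Tr(A_0+vY)^{1/2}=\frac1\pi\int_0^\infty\Tr(YGYG)\,d\nu.$$
The matrix $G$ dominates the diagonal matrix $G'=(\nu^2+\mu^2)^{-1}$. Hence
$$\Tr(YGYG)\geq\Tr(YG'YG)\geq\Tr(YG'YG').$$
It remains to use
$$\int_0^\infty\frac{d\nu}{(\nu^2+\mu_x^2)(\nu^2+\mu_y^2)}=\frac{\pi}{2\mu_x\mu_y(\mu_x+\mu_y)}$$
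and Taylor's formula. \hfill$\Box$

Taylor's formula for the scalar square root also gives
\be\label{scal} \int_0^1(1-v)\frac{(D_x-D_{0,x})^2}{4\mu_x^3}\,dv=\frac{(D_x^{1/2}-D_{0,x}^{1/2})^2}{2D_{0,x}^{1/2}}.\ee
We shall use twice the following inequality, where $a\geq0$, $\kappa>0$ and $\delta>0$:
\be\label{elem} \big|\sqrt{\kappa^2+a^2}-\sqrt{\kappa^2+\delta^2}\big|\geq\frac{\delta\,|a-\delta|}{\kappa+\sqrt{\kappa^2+\delta^2}}.\ee
It follows from the formula for a difference of squares and from $\sqrt{\kappa^2+a^2}\leq\kappa+a$.

For the Holstein chain, set
\be\label{defb} m(a)=\sqrt{4+a^2},\qquad \bar m=m(\delta),\qquad\rho=\frac{\delta}{\sqrt{16+\delta^2}},\qquad b=\frac{f\rho^2}{8\bar m},\ee
and write $m_x=m(\phi_x)$ and $\varrho_x=\big||s_x|-\delta\big|$.

\begin{prop}\label{phol} For the Holstein chain and all $\phi\in\R^L$,
\be\label{stab1} V(\phi)-V_0\geq\frac f{4\bar m}\sum_x(m_x-\bar m)^2
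+\frac f{12}\sum_x\frac{(\phi_x+\phi_{x+1})^2}{m_xm_{x+1}(m_x+m_{x+1})}.\ee
In particular,
\be\label{stab} V(\phi)-V_0\geq b\sum_x\varrho_x^2.\ee
Moreover, $\rho^3\leq4b\lambda\leq1$.
\end{prop}

{\it Proof.} First apply Lemma \ref{lconc} with $A=h(\phi)^2$, $A_0=T^2+\phi^2$ and $D_{0,x}=D_x=2m_x^2$. Here $Y=T\phi+\phi T$. Conjugation by $(-1)^x$ preserves $A_0$ and changes the sign of $Y$, so the linear term in (\ref{conc}) vanishes. Since $|Y_{x,x+1}|=|\phi_x+\phi_{x+1}|$, one gets
$$\Tr|h(\phi)|\leq\Tr(T^2+\phi^2)^{1/2}-\frac1{4\sqrt2}\sum_x\frac{(\phi_x+\phi_{x+1})^2}{m_xm_{x+1}(m_x+m_{x+1})}.$$
Next take $A=T^2+\phi^2$, $A_0=T^2+\delta^2=h(\phi^\pm)^2$, $D_x=m_x^2$ and $D_{0,x}=\bar m^2$. By (\ref{gap}), the diagonal entries of $A_0^{-1/2}$ equal $2/(f\lambda)$. With (\ref{scal}), this gives
$$\Tr(T^2+\phi^2)^{1/2}\leq\Tr|h(\phi^\pm)|+\frac1{f\lambda}\sum_x(\phi_x^2-\delta^2)-\sum_x\frac{(m_x-\bar m)^2}{2\bar m}.$$
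These two inequalities imply (\ref{stab1}), since $4\sqrt2<6$.

Inequality (\ref{stab}) follows from (\ref{elem}) with $\kappa=2$, because $(2+\bar m)^2\leq2(16+\delta^2)$. Finally, (\ref{gap}) implies $\delta\leq f\lambda/2\leq\bar m$. One has $4b\lambda=\rho^2f\lambda/(2\bar m)$ and $\delta/\bar m\geq\rho$, whence the last statement. \hfill$\Box$

For the SSH chain, $\varrho_x$ denotes the Euclidean distance from $(s_x,s_{x+1})$ to the set $\{(\delta,\delta),(-\delta,-\delta)\}$.

\begin{prop}\label{pssh} For the SSH chain, there is $b>0$, depending only on $\lambda$, such that $4b\lambda\leq1$ and (\ref{stab}) holds for all large $L$ and all $\phi\in\R^L$.
\end{prop}

{\it Proof.} Set $j_x=1+\phi_x$ and
$$y_x=\frac{j_x+j_{x+1}}2,\qquad y'_x=\frac{j_x-j_{x+1}}2,\qquad\ell_x^2=y_x^2+y_x'^2,\qquad\ell^2=\gamma^2+\delta^2.$$
We apply Lemma \ref{lconc} with $A=h(\phi)^2$ and $A_0=h(\phi^\pm)^2$. The matrix $A_0$ is a function of $S$, with eigenvalues $(2\gamma e_\eta(k))^2$. The diagonal entry of $A$ at the site $x+1$ is $2\ell_x^2$. By the Cauchy-Schwarz inequality, $A$ is at most twice its diagonal part, and so is $A_0$. We take these bounds as $D$ and $D_0$. Keeping only the diagonal terms and using (\ref{scal}), the integral in (\ref{conc}) is at least $\sum_x(\ell_x-\ell)^2/(4\ell)$.

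Let $g_i=\Av\big(\cos(ik)/(2\gamma e_\eta)\big)$ for $i=0,2$. Then
$$\frac12\Tr(A_0^{-1/2}A)=g_0\sum_xj_x^2+g_2\sum_xj_xj_{x+1}.$$
Equations (\ref{gap2}) state that $g_0-g_2=1/(2\lambda)$ and $g_2=-1/(4\gamma\lambda)$. Consequently,
$$\sum_x\frac{(j_x-1)^2}{2\lambda}-\frac12\Tr(A_0^{-1/2}A)=\sum_x\frac{(y_x-\gamma)^2}{2\gamma\lambda}+{\rm const}.$$
The constant is identified by taking $\phi=\phi^\pm$. One obtains
$$V(\phi)-V_0\geq\sum_x\Big[\frac{(y_x-\gamma)^2}{2\gamma\lambda}+\frac{(\ell_x-\ell)^2}{4\ell}\Big].$$
Now $\varrho_x^2=2(y_x-\gamma)^2+2(|y'_x|-\delta)^2$. By (\ref{elem}) with $\kappa=\gamma$,
$$\frac{\delta}{\gamma+\ell}\,\big||y'_x|-\delta\big|\leq|\ell_x-\ell|+|y_x-\gamma|.$$
Since $\gamma$ and $\delta$ have positive limits as $L\to\infty$, (\ref{stab}) holds with $b$ independent of large $L$. We decrease $b$ if necessary so that $4b\lambda\leq1$. \hfill$\Box$

\section{Signs of the displacements.}\label{s3}

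The two chains are now treated together, $b$ being given by (\ref{defb}) or by Proposition \ref{pssh}. The letter $C$ denotes absolute constants. The relevant large parameter is
\be X=\frac{b\delta^2}{\omega}.\ee

\begin{theo}\label{t3} For all large $L$ and all $x,y$,
\be\label{sign} \big\langle{\bf 1}_{\{s_xs_y\leq0\}}\big\rangle\leq C\Big(\frac{1+\delta^2}{b\lambda}\,e^{-X/32}\Big)^{1/6}.\ee
\end{theo}

Five Lemmas are needed. We first choose convenient representations of the two factors of the Hilbert space.

{\it Electrons.} Apply the Jordan-Wigner transformation to each species. Since $L/2$ is even, the sign it produces on the last bond cancels that of the boundary condition. Then exchange the empty and the occupied states on the odd sites. Each species becomes a periodic chain of spins $1/2$, with
\be\label{jw} B_x=\sum_\alpha\big(\sigma^+_{x,\alpha}\sigma^+_{x+1,\alpha}+\sigma^-_{x,\alpha}\sigma^-_{x+1,\alpha}\big),\qquad
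\phi_xq_x=\frac{s_x}2\sum_\alpha\sigma^3_{x,\alpha},\ee
the second identity being for the Holstein chain. The space ${\cal H}_{el}$ is defined by $\sum_x(-1)^x\sigma^3_{x,\alpha}=0$ for each $\alpha$. All these matrices are real.

{\it Phonons.} We identify ${\cal H}_{ph}$ with $L^2(\R^L,d\phi)$, so that
\be\label{schr} \omega a_x^*a_x=-\frac{\lambda\omega^2}2\frac{\partial^2}{\partial\phi_x^2}+\frac{\phi_x^2}{2\lambda}-\frac\omega2.\ee
For $\beta>0$, let $P$ be the Brownian loop measure on continuous functions on $\R/\beta\Z$, for the generator $\frac12\lambda\omega^2\partial^2$. It is $(2\pi\lambda\omega^2\beta)^{-1/2}$ times the Lebesgue measure for the initial point, times the law of a Brownian bridge.

For a loop $t\mapsto\phi(t)\in\R^L$, let $U(t)$ solve $U'=-H_{el}(\phi(t))U$ with $U(0)=I$ in ${\cal H}_{el}$. Set $W(\phi)=\Tr U(\beta)$ and
\be\label{mu} d\mu=\frac{e^{\beta L\omega/2}}{\Tr e^{-\beta H}}\;W(\phi)\,\exp\Big(-\int_0^\beta\frac{|\phi(t)|^2}{2\lambda}\,dt\Big)\,dP^{\otimes L}.\ee

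\begin{lemm}\label{lmu} The measure $\mu$ is a probability measure. As $\beta\to\infty$, the law of $\phi(0)$ converges in total variation to the law of $\phi$ in the state $\langle\,\cdot\,\rangle$. Moreover,
\be\label{dom} d\mu\leq4^Le^{\beta L\omega/2}\exp\Big(-\int_0^\beta\big(V(\phi(t))-V_0\big)dt\Big)\,dP^{\otimes L}.\ee
\end{lemm}

{\it Proof.} For the Holstein chain, the off-diagonal entries of $-H_{el}$ are nonnegative by (\ref{jw}), so $W\geq0$. For the SSH chain, $U$ is the tensor square of a real matrix, so $W$ is a square. By the Feynman-Kac formula, $\mu$ has mass one and the law of $\phi(0)$ is that of $\phi$ in the Gibbs state. This state converges in trace norm to $\langle\,\cdot\,\rangle$.

By (\ref{hel}), $\|U(\beta)\|\leq\exp(\frac f2\int_0^\beta\Tr|h(\phi(t))|\,dt)$, and $\dim{\cal H}_{el}\leq4^L$. By (\ref{upper}), $\Tr e^{-\beta H}\geq e^{-\beta V_0}$. This proves (\ref{dom}). \hfill$\Box$

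We use two kinds of reflections. The first is $t\mapsto2t_0-t$. It cuts the time circle at $t_0$ and $t_0+\beta/2$. The second is the reflection $x\mapsto2i+1-x$ of the sites. It cuts the ring through the bonds $(i,i+1)$ and $(i+L/2,i+L/2+1)$. It acts by $s_x\mapsto s_{2i+1-x}$ for the Holstein chain, and by $s_x\mapsto s_{2i-x}$ for the SSH chain.

\begin{lemm}\label{lrp} Let $R$ be one of these reflections. Then $\mu$ is invariant under $R$, and $\int F\,(F\circ R)\,d\mu\geq0$ for every bounded real function $F$ of the variables in one half. For a spatial reflection of the SSH chain, $F$ is not allowed to depend on the two bonds which are cut.
\end{lemm}

{\it Proof.} Consider a time reflection. Reversing a piece of path transposes its propagator. Hence $W=\sum_{k,l}U_{kl}(\phi')U_{kl}(\phi'')$, where $\phi'$ is one half of the loop and $\phi''$ is the other half, reflected. Under the remaining factors of (\ref{mu}), $\phi'$ and $\phi''$ are independent and equally distributed once their common endpoints are given. Both assertions follow.

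Consider a spatial reflection. Invariance is clear from (\ref{jw}). We identify the spin spaces of the two halves by $R$. Since $R$ exchanges even and odd sites, the projection on ${\cal H}_{el}$ is a sum of terms $\Pi\otimes\Pi$. Here $\Pi$ prescribes the values of the sums $\sum(-1)^x\sigma^3_{x,\alpha}$ over one half. On a cut bond, $B_x$ is a sum of terms $\sigma^\pm\otimes\sigma^\pm$.

Expand $U(\beta)$ in a Dyson series with respect to the two cut bonds. The series converges absolutely under the Gaussian weight. It represents $W$ as a sum of integrals, over the times $t_1,\dots,t_r$ of the insertions, of terms
$$J\;\Phi(s')\,\Phi(s'').$$
Here $s'$ and $s''$ are the paths in one half and in the reflected other half, and $\Phi$ is a real trace over the spins of one half.

For the Holstein chain $J=1$, and the conclusion follows because the oscillators are independent under the Gaussian weight. For the SSH chain, $J$ is a product of factors $1+\phi_x(t_k)$, where $x$ is a cut bond. We integrate over these two bonds first. Their Gaussian measure is centered, with covariance
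$$g^2\,\frac{\cosh\omega(\beta/2-|t-t'|)}{\sinh(\omega\beta/2)}>0.$$
By Wick's formula, the mean of $J$ is positive, and one concludes in the same way. \hfill$\Box$

Let us state the chessboard estimate (\cite{FILS}, Section 4; see also \cite{BI}, Theorem 5.8). Suppose that the space-time torus is divided into ${\cal N}$ congruent rectangular blocks, with an even number of them in each direction. Suppose that the conclusions of Lemma \ref{lrp} hold for all reflections in lines separating blocks, and for functions of the variables of the blocks. Let ${\cal A}$ be an event of one block, and let ${\cal A}_Q$ be its image in the block $Q$ under these reflections. Then, for any set ${\cal S}$ of blocks,
\be\label{chess} \mu\Big(\bigcap_{Q\in{\cal S}}{\cal A}_Q\Big)\leq\mu\Big(\bigcap_{{\rm all}\ Q}{\cal A}_Q\Big)^{|{\cal S}|/{\cal N}}.\ee
For the SSH chain, the variables of a block are those of its interior bonds.

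\begin{lemm}\label{lloop} Let $d\in\{1,2\}$, and let $\varrho$ be the distance in $\R^d$ to a set of two points. Assume that $0<4b\lambda\leq1$, $r\geq0$ and $\beta=N/(2\omega)$ with $N\geq2$ an integer. Let ${\cal A}$ be the set of loops $\psi$ in $\R^d$ such that $\varrho(\psi(t))\geq r$ at some time in each of the $N$ intervals $[k/2\omega,(k+1)/2\omega]$. Then
\be \int_{\cal A}\exp\Big(-b\int_0^\beta\varrho(\psi(t))^2dt\Big)dP^{\otimes d}\leq\Big(\frac C{b\lambda}\,e^{-br^2/(4\omega)}\Big)^{N/2}.\ee
\end{lemm}

{\it Proof.} By the Markov property, the left hand side is $\Tr K^N$, where $K$ is the symmetric kernel corresponding to one interval. Since $\Tr K^N\leq(\Tr K^2)^{N/2}$, we may take $N=2$.

Then $\beta=1/\omega$ and $\psi(t)=a+\sqrt{\lambda\omega}\,w(\omega t)$, where $w$ is a standard Brownian bridge on $[0,1]$. Let $o$ be the diameter of the range of $\psi$. On ${\cal A}$, one has $\max(r,\varrho(a))\leq\varrho(\psi(t))+o$ for all $t$. Therefore
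$$\varrho(\psi(t))^2\geq\frac{r^2+\varrho(a)^2}4-o^2.$$
Moreover $bo^2/\omega\leq4b\lambda\sum_i\max|w_i|^2\leq\sum_i\max|w_i|^2$. The exponential of this last sum has finite mean, since $\max|w_i|$ exceeds $v$ with probability at most $2e^{-2v^2}$. The integral is thus bounded by
$$C(\lambda\omega)^{-d/2}e^{-br^2/(4\omega)}\int_{\R^d}e^{-b\varrho(a)^2/(4\omega)}da\leq C(b\lambda)^{-d/2}e^{-br^2/(4\omega)}.$$
The Lemma follows, as $b\lambda\leq1$. \hfill$\Box$

From now on,
\be n=\lceil\delta^2\rceil,\qquad\tau=\frac n{2\omega},\qquad\beta=M\tau,\qquad p=\frac{C_0\,n}{b\lambda}\,e^{-X/32},\ee
where $M\geq L$ is a large even integer and $C_0$ is a large absolute constant. We assume $p\leq1$, since otherwise (\ref{sign}) is trivial. With $C_0$ large, this implies $X\geq48$.

A {\it cell} is a pair $(x,k)\in\Z/L\Z\times\Z/M\Z$. It is {\it regular} if $\varrho_x(t)<\delta/2$ for all $t\in[k\tau,(k+1)\tau]$, and {\it irregular} otherwise. On a regular cell one has $|s_x(t)|>\delta/2$, so $s_x$ has a constant sign, called the sign of the cell.

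Two regular cells which are neighbors in time share an instant, so they have the same sign. For the SSH chain this is also true of neighbors in space, since they share a bond. For the Holstein chain, two neighboring regular cells $(x,k)$ and $(x+1,k)$ may have opposite signs. The edge between them is then called a {\it wall}.

\begin{lemm}\label{lirr} For any set ${\cal S}$ of cells, the probability that all of them are irregular is at most $p^{|{\cal S}|/3}$.
\end{lemm}

{\it Proof.} Divide each cell into $n$ short cells of duration $1/(2\omega)$, and set $N=nM$. Let ${\cal A}$ be the event that $\varrho_x\geq\delta/2$ at some time of a short cell.

For the Holstein chain, we use the $LN$ short cells as blocks. We combine (\ref{dom}), (\ref{stab}) and Lemma \ref{lloop} with $d=1$ and $r=\delta/2$. The probability that ${\cal A}$ occurs in all blocks is at most
$$4^Le^{LN/4}\Big(\frac C{b\lambda}e^{-X/16}\Big)^{LN/2}.$$

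For the SSH chain, we fix a class of $x$ modulo $3$. We use the $LN/3$ blocks made of the three sites $x,x+1,x+2$ during a short interval. The variables of such a block are $s_x$ and $s_{x+1}$. By (\ref{stab}),
$$V-V_0\geq b\sum_{x\ \rm in\ the\ class}\big[\varrho_x^2+(|s_{x+2}|-\delta)^2\big],$$
and all these terms involve disjoint sets of variables. We apply Lemma \ref{lloop} with $d=2$, $r=\delta/2$ to the first term of the bracket, and with $d=1$, $r=0$ to the second. The probability that ${\cal A}$ occurs in all blocks is at most
$$4^Le^{LN/4}\Big(\frac C{(b\lambda)^2}e^{-X/16}\Big)^{LN/6}.$$

In both cases, (\ref{chess}) shows that ${\cal A}$ occurs in $l$ given blocks with probability at most $(p/n)^l$, if $C_0$ is large. Now choose $l\geq|{\cal S}|/3$ cells of ${\cal S}$ in the same class modulo $3$. If they are irregular, then ${\cal A}$ occurs in one short cell of each. Summing over the $n^l$ choices gives the bound $p^l$. \hfill$\Box$

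The next Lemma needs more care. At strong coupling, the cost of a wall is of order $1/\lambda$, and it may be much smaller than $\omega$. The zero point energy in (\ref{dom}) must then be recovered almost exactly.

\begin{lemm}\label{lwall} For the Holstein chain, $M$ large enough and any set ${\cal S}$ of edges, the probability that all of them are walls is at most $p^{|{\cal S}|/2}$.
\end{lemm}

{\it Proof.} We may suppose that all edges of ${\cal S}$ join neighbors in space. At least half of them are edges $(x,k),(x+1,k)$ with a given parity of $x$. We use the $LM/2$ blocks made of two cells with this parity. Suppose that each block contains a wall. Then each $\phi_x$ keeps a constant sign, $|\phi_x|>\delta/2$ at all times, and the two displacements in a block have the same sign.

For $a\geq\delta/2$, one has $m'(a)=a/m(a)\geq\rho$. So, for the two sites of a block,
$$\frac{(\phi_x+\phi_{x+1})^2}{m_xm_{x+1}(m_x+m_{x+1})}\geq\rho^2\Big(\frac1{m_x}+\frac1{m_{x+1}}\Big).$$
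We insert this in (\ref{stab1}) and drop the other bonds. Then we use $\bar m/m_x\geq1-(m_x-\bar m)/\bar m$ and complete the square. With $m_*=\bar m+\rho^2/(6\bar m)$, one finds
$$V-V_0\geq\frac f{4\bar m}\sum_x\Big[(m_x-\bar m)^2+\frac{\rho^2\bar m}{3m_x}\Big]
\geq\frac f{4\bar m}\sum_x\Big[(m_x-m_*)^2+\frac{\rho^2}4\Big].$$
Let $a_*>\delta$ satisfy $m(a_*)=m_*$. Since $|m_x-m_*|\geq\rho\,\big||\phi_x|-a_*\big|$,
$$V-V_0\geq\sum_x\Big[2b(|\phi_x|-a_*)^2+\frac b2\Big].$$

For each choice of the sign of $\phi_x$, this is the potential of a harmonic oscillator with frequency $\theta\omega$, where $\theta^2=4b\lambda$. By (\ref{dom}), the probability that all blocks contain a wall is at most
$$\left[\frac{8}{1-e^{-\beta\theta\omega}}\exp\Big(-\frac\beta2\big(b-(1-\theta)\omega\big)\Big)\right]^L.$$
By Proposition \ref{phol}, $1-\theta\leq1-\rho^3\leq\frac32(1-\rho^2)\leq24/\delta^2$. Hence $(1-\theta)\omega\leq24b/X\leq b/2$.

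We now take the power $2/(LM)$. For large $M$, the result is at most $2e^{-\tau b/2}\leq2e^{-X/4}\leq p$. The Lemma follows from (\ref{chess}). \hfill$\Box$

{\it End of the proof of Theorem \ref{t3}.} Call an edge of the tor of cells {\it broken} unless its two cells are regular and of the same sign. Suppose that $l$ given edges are broken. Then either $l/2$ of them at least are walls, or at least $l/8$ of their (at most $2l$) endpoints are irregular. By Lemmas \ref{lirr} and \ref{lwall}, this has probability at most
\be\label{broken} 2^lp^{l/4}+4^lp^{l/24}\leq2\cdot4^lp^{l/24}.\ee

By translation invariance we may take $y=0$ and $0<x<L$; the case $x=y$ is trivial. Suppose that $s_0(0)s_x(0)\leq0$. Let ${\cal C}$ be the set of cells joined to $(0,0)$ by unbroken edges. It does not contain $(x,0)$. Its edge boundary consists of broken edges, and it splits into simple cycles of the dual torus. One of these cycles, of length $l\geq4$ say, crosses the segment from $(0,0)$ to $(x,0)$ an odd number of times.

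This cycle must cross one of the first $l$ or one of the last $l$ edges of the segment. Otherwise $2l<x<L\leq M$, and the cycle, of diameter at most $l/2$, would lie in a planar rectangle whose intersection with the row $k=0$ is contained in the segment. The number of crossings would then be even.

There are thus at most $2l\,3^{l-1}$ possible cycles of length $l$. With (\ref{broken}),
$$\mu\big(s_0(0)s_x(0)\leq0\big)\leq\sum_{l\geq4}2l\,\big(12\,p^{1/24}\big)^l\leq Cp^{1/6}$$
if $12p^{1/24}\leq1/2$. In the other case the final bound is trivial for large $C$. Letting $M\to\infty$ and using Lemma \ref{lmu}, we obtain (\ref{sign}). \hfill$\Box$

\section{Applications. Displacements and charge density.}\label{s4}

Theorem \ref{t3} controls the signs of the displacements. Their sizes are controlled directly by the coherent trial states.

\begin{prop}\label{psize} For both chains, all large $L$ and all $x,y$,
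\be\label{corr} \big|\langle s_xs_y\rangle-\delta^2\big|\leq C\delta^2\left[X^{-1/2}+X^{-1}+\Big(\frac{1+\delta^2}{b\lambda}e^{-X/32}\Big)^{1/6}\right].\ee
\end{prop}

{\it Proof.} By (\ref{schr}) and (\ref{hel}), $H\geq V(\phi)-L\omega/2$. With (\ref{upper}) and (\ref{stab}), this gives $b\sum_x\langle\varrho_x^2\rangle\leq L\omega/2$. By translation invariance, all the terms of the sum are equal. Therefore
$$\big\langle(s_x-\delta\,{\rm sgn}\,s_x)^2\big\rangle\leq\langle\varrho_x^2\rangle\leq\frac{\delta^2}{2X}.$$
The Cauchy-Schwarz inequality and Theorem \ref{t3} then give (\ref{corr}). \hfill$\Box$

{\it Proof of Theorem \ref{t2}.} The constant $b$ depends only on $\lambda$, and the finite volume values of $\delta$ and $\gamma$ converge to those of (\ref{gap2}). So the bracket in (\ref{corr}) tends to $0$ as $\omega\to0$, uniformly for large $L$. Since $\langle s_x^2\rangle$ is bounded, replacing $\delta$ and $\gamma$ by their limits adds an error which tends to $0$ as $L\to\infty$, uniformly in $x$ and $y$. \hfill$\Box$

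{\it Proof of Theorem \ref{t1}.} Set $u=\delta+\delta^{-1}\geq2$. From (\ref{defb}) and Proposition \ref{phol},
$$b\delta^2\geq\frac{\delta^4}{256(1+\delta)^3},\qquad\frac{1+\delta^2}{b\lambda}\leq\frac{4(1+\delta^2)}{\rho^3}\leq256\,u^5.$$
The finite volume value of $\delta$ converges to the solution of (\ref{gap}). Thus (\ref{cond}) implies $X\geq(\log u)/(512c)$ for large $L$. The bracket in (\ref{corr}) therefore tends to $0$ with $c$, uniformly in $u\geq2$. This proves (\ref{lro}).

For (\ref{cdw}), set $A=\sum_x(-1)^xa_x$ and $Q=\sum_x(-1)^xq_x$. Then $[H,A]=-\omega A-gQ$ and $[A,A^*]=L$. Let $\psi$ be a normalized ground state. The vector $A\psi$ is in the form domain of $H$, and
$$0\leq\big((H-E_0)A\psi,A\psi\big)=-\omega\|A\psi\|^2-g\,(Q\psi,A\psi).$$
Hence $\|A\psi\|\leq(g/\omega)\|Q\psi\|$. Since $\sum_xs_x=g(A+A^*)$, it follows that
$$\Big\|\sum_xs_x\psi\Big\|\leq2g\|A\psi\|+g\sqrt L\leq\lambda\|Q\psi\|+g\sqrt L.$$
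We take the quadratic mean over an orthonormal basis of ground states. By (\ref{lro}) with $\varepsilon/2$ in place of $\varepsilon$,
$$\lambda\,\langle Q^2\rangle^{1/2}\geq(1-\varepsilon/2)^{1/2}\,\delta L-g\sqrt L.$$
This gives (\ref{cdw}) for large $L$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{A-N} L. Amour, J. Nourrigat, {\it Hamiltonian systems and semiclassical dynamics for interacting spins in QED}, arXiv preprint, December 2015.

\bibitem{B-G-L} G. Benfatto, G. Gallavotti, J. L. Lebowitz, {\it Disorder in the 1D spinless Holstein model}, Helv. Phys. Acta 68 (1995), 312.

\bibitem{BI} M. Biskup, {\it Reflection positivity and phase transitions in lattice spin models}, Lecture Notes in Math. 1970, Springer, 2009, 1--86.

\bibitem{F-H} E. Fradkin, J. E. Hirsch, {\it Phase diagram of one-dimensional electron-phonon systems. I. The Su-Schrieffer-Heeger model}, Phys. Rev. B 27 (1983), 1680.

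\bibitem{FR-L} J. K. Freericks, E. H. Lieb, {\it Ground state of a general electron-phonon Hamiltonian is a spin singlet}, Phys. Rev. B 51 (1995), 2812.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, {\it Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem{F-L} J. Fr\"ohlich, E. H. Lieb, {\it Phase transitions in anisotropic lattice spin systems}, Comm. Math. Phys. 60 (1978), 233--267.

\bibitem{G-J-S} J. Glimm, A. Jaffe, T. Spencer, {\it Phase transitions for $\phi^4_2$ quantum fields}, Comm. Math. Phys. 45 (1975), 203--216.

\bibitem{H-F} J. E. Hirsch, E. Fradkin, {\it Phase diagram of one-dimensional electron-phonon systems. II. The molecular-crystal model}, Phys. Rev. B 27 (1983), 4302.

\bibitem{HO} T. Holstein, {\it Studies of polaron motion. Part I}, Ann. Phys. 8 (1959), 325--342.

\bibitem{K-L1} T. Kennedy, E. H. Lieb, {\it An itinerant electron model with crystalline or magnetic long range order}, Physica A 138 (1986), 320--358.

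\bibitem{K-L2} T. Kennedy, E. H. Lieb, {\it Proof of the Peierls instability in one dimension}, Phys. Rev. Lett. 59 (1987), 1309.

\bibitem{L-M} J. L. Lebowitz, N. Macris, {\it Low-temperature phases of itinerant fermions interacting with classical phonons: the static Holstein model}, J. Stat. Phys. 76 (1994), 91--123.

\bibitem{L-N} E. H. Lieb, B. Nachtergaele, {\it Stability of the Peierls instability for ring-shaped molecules}, Phys. Rev. B 51 (1995), 4777.

\bibitem{M-P1} N. Macris, C.-A. Piguet, {\it Charge density wave and quantum fluctuations in a molecular crystal}, Phys. Rev. B 60 (1999), 13484.

\bibitem{M-P2} N. Macris, C.-A. Piguet, {\it Long-range orders in models of itinerant electrons interacting with heavy quantum fields}, J. Stat. Phys. 105 (2001), 909.

\bibitem{MI} T. Miyao, {\it Long-range charge order in the extended Holstein-Hubbard model}, J. Stat. Phys. 165 (2016), 225.

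\bibitem{PE} R. E. Peierls, {\it Quantum theory of solids}, Clarendon Press, Oxford, 1955.

\bibitem{SSH} W. P. Su, J. R. Schrieffer, A. J. Heeger, {\it Solitons in polyacetylene}, Phys. Rev. Lett. 42 (1979), 1698.

\end{thebibliography}

\end{document}
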